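# Dynamical Stability of a Magnetostirred Dipolar Bose-Einstein Condensate to All Polynomial Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the linear stability of the Thomas-Fermi state of a harmonically trapped dipolar Bose-Einstein condensate whose polarization rotates in the transverse plane at a frequency $\Omega<\omega_\perp$. The basis of collective modes is not truncated, and the results hold for every dipolar strength $0<\epsilon_{\rm dd}<1$ and every trap aspect ratio. We prove that the unstable frequencies form an open dense set, so that no interval of stability exists. We also prove the conjecture that the state is unstable at all frequencies close to $\omega_\perp$. There the growth rate stays bounded away from zero, although it tends to zero in every fixed truncation. At slow rotation, both the growth rate and the measure of the unstable set are at most of order $\exp(-c\,\omega_\perp^2/\Omega^2)$. The stable frequencies therefore form a closed, nowhere dense set of positive measure.

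## I. Introduction

A dipolar Bose-Einstein condensate (BEC) stretches along its polarization axis, so a rotating field can stir it even in an axially symmetric trap. Prasad *et al.* [1] proposed this as a way to create vortices. The method, now called magnetostirring, later produced the first observed vortices in a dipolar gas [2,3]. It relies on a dynamical instability of the vortex-free state that the condensate follows as the rotation is ramped up.

This instability has been studied by numerical diagonalization. For the states of a nondipolar BEC in a rotating elliptical trap [4], Sinha and Castin [5] found crescents of instability at polynomial degrees $l=3,4,5$, with thin tips at $\Omega=\omega_\perp/\sqrt l$. Similar diagrams were obtained for axial dipoles [6], for a rotating polarization [1,7], and for a tilted rotating polarization [8]. A truncated basis can detect an instability, but cannot establish stability. In particular, the calculation of Ref. [1], with $l\le10$, shows apparent stability near $\Omega=\omega_\perp$ at the larger dipolar strengths. Its authors conjectured that higher degrees are unstable there. The closest result in that limit concerns a planar, nondipolar Landau-gauge condensate [9], whose shear instability resembles that of slender accretion tori [10].

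In this work we treat all degrees at once in the setting of Ref. [1]. We prove the conjecture, show that the instability windows are dense in the whole range $0<\Omega<\omega_\perp$, and show that most slow frequencies are nevertheless stable. To our knowledge, none of these statements has been established before.

Several of our tools are borrowed. Polynomial blocks and their large-degree eigenvalue distribution were used for inertial waves in ellipsoids by Colin de Verdière and Vidal [11]. Our index criterion is a matrix version of that of Jones and Grillakis [12]. We also use reflection positivity [13], exponentially accurate averaging in the manner of Neishtadt [14], and the geometric mean of non-Hermitian matrices [15].

Section II sets up the linearized problem and states the theorem, and Section III constructs the stationary branch. Section IV gives a criterion for instability. Sections V, VI and VII prove the three parts of the theorem.

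## II. Thomas-Fermi Theory and Its Linearization

We set $\omega_\perp=1$ and write $\epsilon=\epsilon_{\rm dd}$ and $\gamma=\omega_z/\omega_\perp$. In the co-rotating frame the dipoles point along $x_1$, and the rotation axis is $x_3$. The Thomas-Fermi (TF) stationary states are [1]

$$
n=n_0\Big(1-\sum_i\frac{x_i^2}{R_i^2}\Big),\qquad \mathbf v=\alpha\nabla(x_1x_2),\qquad \alpha=\Omega\,\frac{1-\eta^2}{1+\eta^2},\qquad \eta=\frac{R_2}{R_1}.
$$

Branch I is the family with $\eta<1$. Let $m_a$ be the atomic mass and $g>0$ the contact coupling. We use the coordinates $u_i=x_i/R_i$ on the unit ball, and define

$$
a_i=\frac{gn_0}{m_aR_i^2},\qquad \sigma=\frac{2\Omega\eta}{1+\eta^2}.
$$

Note that $a_1=\eta^2a_2$. In terms of the phase and density perturbations $\varphi=\hbar\,\delta S/m_a$ and $\nu=g\,\delta n/m_a$, the linearized equations of Ref. [1] read

$$
\partial_t\varphi=\sigma L\varphi-W\nu,\qquad \partial_t\nu=\sigma L\nu+A\varphi, \tag{1}
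$$

$$
L=u_1\partial_2-u_2\partial_1,\qquad A=\sum_i a_iA_i,\qquad A_i=-\partial_i(1-|u|^2)\partial_i .
$$

The operator $W$ extends a function by zero, applies the Fourier multiplier

$$
w(k)=1-\epsilon+\frac{3\epsilon a_1k_1^2}{q(k)},\qquad q(k)=\sum_i a_ik_i^2, \tag{2}
$$

and restricts the result to the ball. Hence $1-\epsilon\le W\le1+2\epsilon$.

Let $V_l$ be the space of polynomials of degree $l$ that are orthogonal in $L^2$ of the ball to all polynomials of lower degree. We show below that Eq. (1) preserves $V_l\times V_l$. Let $\Gamma_l(\Omega)$ be the largest real part of an eigenvalue in this block, and let $\Gamma=\sup_l\Gamma_l$. As in Ref. [1], the state is called unstable if $\Gamma>0$ and stable otherwise. A truncation at degree $N_{\max}$ computes $\max_{l\le N_{\max}}\Gamma_l$. Throughout, $c$ and $C$ denote positive constants depending only on $\epsilon$ and $\gamma$.

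**Theorem.** *Let $0<\epsilon<1$ and $\gamma>0$. Branch I exists, is unique, and is analytic for $0\le\Omega<1$. Along it the following hold.*

*(a) Let $I\subset(0,1)$ be any open interval. For every sufficiently large odd $l$, the block of degree $l$ has a real positive eigenvalue on an open subinterval of $I$. The unstable frequencies therefore form an open dense set.*

*(b) There are $\Omega_*<1$, $\Gamma_*>0$ and $\kappa_*>0$ such that, for every $\Omega\in(\Omega_*,1)$, a real eigenvalue $\lambda\ge\Gamma_*$ occurs at a degree $l\sim2\kappa_*/\sqrt{1-\Omega^2}$. For each fixed $l$, however, $\Gamma_l(\Omega)\to0$ as $\Omega\to1$.*

*(c) For all sufficiently small $\Omega_0>0$,*

$$
\sup_{0\le\Omega\le\Omega_0}\Gamma(\Omega)\le Ce^{-c/\Omega_0^2},\qquad 
\big|\{\Omega\in(0,\Omega_0):\Gamma(\Omega)>0\}\big|\le Ce^{-c/\Omega_0^2},
$$

*where $|\cdot|$ is Lebesgue measure.*

We first represent the blocks on the unit sphere $\mathbb S^2$. The space $V_l$ is spanned by three-dimensional Zernike functions. An element $f$ is determined by its boundary values, which range over the span of the harmonics $Y_{jm}$ with $j=l,l-2,\dots$. Its Fourier transform is [16]

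$$
\hat f(pk)=4\pi(-i)^l\,\frac{\mathsf j_{l+1}(p)}{p}\,f(k),\qquad p>0,\ k\in\mathbb S^2, \tag{3}
$$

where $\mathsf j_n$ is a spherical Bessel function. For even $n-n'$ one has $\int_0^\infty\mathsf j_n\mathsf j_{n'}\,dp=\pi\delta_{nn'}/(4n+2)$. For odd $n-n'$ the angular integrals vanish by parity. Plancherel's formula then shows that $W$ does not couple different degrees, and that on $V_l$

$$
\langle f,f'\rangle=\frac1{2l+3}\int_{\mathbb S^2}\bar ff',\qquad 
\langle f,Wf'\rangle=\frac1{2l+3}\int_{\mathbb S^2}w\,\bar ff'. \tag{4}
$$

The operators $A_i$ and $L$ do not raise the degree, and are respectively symmetric and antisymmetric. They therefore preserve $V_l$ as well. Because $1-|u|^2$ vanishes on the boundary, $A_i$ acts in Fourier space as $p_i(1+\Delta_p)p_i$. Equation (3) and the spherical Bessel equation give

$$
A_i=k_i\big[(l+1)(l+2)+\Delta_{\mathbb S}\big]k_i,\qquad \sum_iA_i=l(l+3)+\Delta_{\mathbb S} \tag{5}
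$$

on boundary values. In particular, on $V_l$,

$$
A\ge2l\min_ia_i,\qquad 0\le A_i\le l(l+3),\qquad \|L\|\le l. \tag{6}
$$

## III. The Stationary Branch

Let $\langle\cdot\rangle_{\mathbb S}$ denote the average over the sphere. By Eq. (4), $Wu_i=W_iu_i$ with $W_i=3\langle k_i^2w\rangle_{\mathbb S}$. Differentiating the stationary TF equation gives the self-consistency relations of Ref. [1] in the form

$$
\tilde\omega_i^2=2a_iW_i,\qquad \tilde\omega_{1,2}^2=1+\alpha^2\mp2\alpha\Omega,\qquad \tilde\omega_3^2=\gamma^2. \tag{7}
$$

**Proposition 1.** *For each $0\le\Omega<1$, Eq. (7) has exactly one solution with $R_1>R_2$, and this solution is analytic in $\Omega$. As $\Omega\to1$,*

$$
\eta\sim\tfrac12\sqrt{1-\Omega^2},\qquad \sigma\sim2\eta,\qquad a_2\to\frac2{1-\epsilon},\qquad \frac{a_3}{a_2}\to b\equiv\frac{\gamma^2}4. \tag{8}
$$

*Proof.* Put $X_i=R_i^2$ and $\Sigma=X_1+X_2$. At fixed atom number, $gn_0/m_a=c_0(X_1X_2X_3)^{-1/2}$ with $c_0$ constant. Equation (7) is the condition $\nabla\mathcal E=0$ for

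$$
\mathcal E=\Sigma+\gamma^2X_3-\Omega^2\frac{(X_1-X_2)^2}{\Sigma}+U,
$$

$$
U=\frac{4c_0\langle w\rangle_{\mathbb S}}{\sqrt{X_1X_2X_3}}=4c_0\Big[(1-\epsilon)f_{1/2,0}+\frac{3\epsilon}2\int_0^\infty f_{3/2,t}\,dt\Big].
$$

Here $f_{p,t}=Y_1^{-p}Y_2^{-1/2}Y_3^{-1/2}$ and $Y_i=X_i+t$.

We claim that every critical point with $X_1>X_2$ is a nondegenerate minimum. At such a point $\partial_1U-\partial_2U=4\Omega^2(X_1-X_2)/\Sigma$. The Hessian in the direction $d$ is therefore

$$
U''[d]-\frac{2(\partial_1U-\partial_2U)(X_2d_1-X_1d_2)^2}{\Sigma^2(X_1-X_2)}. \tag{9}
$$

This is linear in $U$, so it suffices to check positivity for each $f=f_{p,t}$ that occurs. With $y_i=d_i/Y_i$,

$$
\frac{f''[d]}f\ge py_1^2+\tfrac12y_2^2+\tfrac12y_3^2,\qquad \frac{\partial_1f-\partial_2f}f=\frac{Y_1-2pY_2}{2Y_1Y_2}.
$$

Positivity is immediate if $x\equiv Y_1/Y_2\le2p$. Otherwise, the Cauchy-Schwarz inequality bounds the subtracted term in Eq. (9) by $\Theta f\,(py_1^2+y_2^2/2)$, where

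$$
\Theta=\frac{x-2p}{x-1}\cdot\frac{X_2^2x/p+2X_1^2/x}{\Sigma^2}.
$$

For the contact term, $\Theta=4X_1X_2/\Sigma^2<1$. For the dipolar terms, $3<x\le X_1/X_2$, so $\Theta\le\frac23X_1/\Sigma<1$. This proves the claim.

For $\Omega<1$, $\mathcal E$ diverges at infinity and at the boundary of the positive octant. On the plane $X_1=X_2$ we have $\partial_1\mathcal E<\partial_2\mathcal E$. Gradient descent thus preserves the connected region $X_1>X_2$, and every trajectory in it converges to a nondegenerate minimum. The basins of these minima are open and disjoint and cover the region, so there is only one. The implicit function theorem gives analyticity, including at $\Omega=0$.

For the limit $\Omega\to1$, write

$$
\tilde\omega_1^2=1-\Omega^2+\eta^2\sigma^2,\qquad \tilde\omega_2^2=1-\Omega^2+\sigma^2/\eta^2.
$$

At fixed $k_3$, $w$ increases with $k_1^2$, so $W_1>W_2$. Equation (7) gives

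$$
0<\tilde\omega_1^2-\eta^2\tilde\omega_2^2=(1-\eta^2)(1-\Omega^2-\sigma^2).
$$

Hence $\eta\to0$ and $\tilde\omega_2^2\to4$. The coefficients $a_2$ and $a_3$ stay bounded above and away from zero, while $a_1\to0$. Therefore $W_i\to1-\epsilon$, and Eq. (8) follows from Eq. (7). ∎

## IV. A Criterion for Dynamical Instability

Equation (1) has the form $\partial_tz=\mathcal JHz$, where $z=(\varphi,\nu)$ and $\mathcal J(\varphi,\nu)=(-\nu,\varphi)$. The symmetric matrix $H$ is defined by

$$
\begin{aligned}
H[\varphi,\nu]&=\langle\varphi,A\varphi\rangle+\langle\nu,W\nu\rangle+2\sigma\langle\varphi,L\nu\rangle\\
&=\langle\varphi,S\varphi\rangle+\|W^{1/2}(\nu-\sigma W^{-1}L\varphi)\|^2,
\end{aligned}\tag{10}
$$

with $S=A-\sigma^2L^\dagger W^{-1}L$.

In Sections IV–VI we take $l$ odd and restrict to the subspace $V_l^+$ of functions even in $u_3$. Only odd azimuthal numbers $m$ then occur. We write $d_l=\dim V_l^+$.

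Reflection in $u_2$ splits $H$ into two blocks of size $d_l$. In the block $H_c$, $\varphi$ is even in $u_2$ and $\nu$ is odd. In the block $H_s$ the parities are reversed. Let $h_j^c$ and $h_j^s$ be their eigenvalues in increasing order.

**Lemma 1.** *If $h_j^c<0<h_j^s$ for some $j$, then Eq. (1) has a real eigenvalue $\lambda\ge\sqrt{-h_j^ch_j^s}$.*

*Proof.* The map $\mathcal J$ exchanges the two blocks. Write $z=x+\mathcal Jy$ with $x,y$ in the first block, and set $\tilde H_s=\mathcal J^TH_s\mathcal J$. The eigenvalue problem becomes $H_cx=\lambda y$ and $\tilde H_sy=-\lambda x$. For any $t>0$, it has a nonzero solution exactly when

$$
\begin{pmatrix}tH_c&-\lambda\\-\lambda&-\tilde H_s/t\end{pmatrix}
$$

is singular. Choose $t=\sqrt{-h_j^s/h_j^c}$. At $\lambda=0$ this symmetric matrix has at least $j+(d_l-j+1)=d_l+1$ eigenvalues not exceeding $-\sqrt{-h_j^ch_j^s}$. For large $\lambda$ it has exactly $d_l$ negative eigenvalues. Each eigenvalue moves at a speed of at most one as $\lambda$ varies, and the claim follows. ∎

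The next lemma shows that the two blocks cannot acquire their $j$th negative direction at the same frequency, apart from one exceptional shape.

**Lemma 2.** *On Branch I, $h_j^c\le h_j^s$ for all $j$. If $\Omega>0$ and $\eta^2\ne(1-\epsilon)/(1+2\epsilon)$, then $h_j^c$ and $h_j^s$ cannot both vanish.*

*Proof.* Let $\theta$ be the azimuthal angle. Consider pairs in the complexification of $V_l^+$ of the form

$$
\Phi=\sum_{m>0}\Phi_me^{im\theta},\qquad \Psi=\sum_{m>0}\Psi_me^{im\theta},
$$

with real coefficient functions. We identify the two blocks isometrically through

$$
H_c=H[\operatorname{Re}\Phi,\operatorname{Im}\Psi],\qquad H_s=H[\operatorname{Im}\Phi,-\operatorname{Re}\Psi].
$$

The terms containing $L=\partial_\theta$ agree. Hence

$$
H_s-H_c=-\operatorname{Re}\int(1-|u|^2)\sum_ia_i(\partial_i\Phi)^2\,du+\frac1{2l+3}\operatorname{Re}\int_{\mathbb S^2}w\Psi^2 . \tag{11}
$$

Put $\partial_\pm=\partial_1\pm i\partial_2$. Only the $m=1$ component survives the azimuthal integration in the first term, which equals

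$$
\frac{a_2-a_1}4\int(1-|u|^2)\big[\partial_-(\Phi_1e^{i\theta})\big]^2du.
$$

This is nonnegative, because the bracket is real.

For the second term, fix the polar angle $0<\vartheta<\pi$. Then $q=q_0-q_1\cos2\theta$ with $q_0>q_1>0$, so $1/q$ is a multiple of a Poisson kernel. Eliminating $k_1^2$ from Eq. (2) in favour of $q$ gives

$$
w=w_\infty+\beta(\vartheta)\sum_{n\in\mathbb Z}r(\vartheta)^{|n|}e^{2in\theta},\qquad w_\infty=1-\epsilon-\frac{3\epsilon\eta^2}{1-\eta^2}, \tag{12}
$$

with $\beta>0$ and $0<r<1$. Since all $m$ are positive and odd,

$$
\int_0^{2\pi}w\Psi^2\,d\theta=2\pi\beta\Big(\sum_mr^{m/2}\Psi_m\Big)^2\ge0. \tag{13}
$$

Thus $H_s\ge H_c$, which proves the first statement.

Suppose now that $h_j^c=h_j^s=0$. Take a nonzero vector in the span of the first $j$ eigenvectors of $H_s$ that is orthogonal to the first $j-1$ eigenvectors of $H_c$. On this vector $0\le H_c\le H_s\le0$, so it is a null vector of both blocks. The complex pair $\varphi=\Phi$, $\nu=-i\Psi$ therefore contains only positive $m$ and solves

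$$
A\varphi+\sigma L\nu=0,\qquad W\nu=\sigma L\varphi. \tag{14}
$$

Moreover, Eq. (13) must vanish, so $\sum_mr^{m/2}\nu_m=0$ on the sphere.

Since $W>0$, we have $\varphi\ne0$. Let $m_0\ge1$ be its lowest azimuthal number and $\varphi^0$ the corresponding component. The lowest component of $A\varphi$ has number $m_0-2$ and equals

$$
\tfrac14(a_2-a_1)\,\partial_-(1-|u|^2)\partial_-\varphi^0.
$$

This is nonzero. Indeed, put $\xi=u_1+iu_2$, so that $\partial_-=2\partial_\xi$. A multiple of $1-\xi\bar\xi-u_3^2$ that is independent of $\xi$ must vanish. We would then have $\partial_\xi\varphi^0=0$, which is impossible for $m_0\ge1$.

The first equation in (14) now shows that the lowest azimuthal number of $\nu$ is $m_1=m_0-2$. By Eq. (12), the corresponding component of $w\nu$ is

$$
w_\infty\nu_{m_1}+\beta r^{-m_1/2}\sum_mr^{m/2}\nu_m=w_\infty\nu_{m_1}.
$$

By Eq. (4), this is also the component of $W\nu$. It is nonzero, because our hypothesis on $\eta$ says that $w_\infty\ne0$. But $L\varphi$ has no component with number $m_1$, contradicting the second equation in (14). ∎

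## V. Density of the Instability Windows

Lemma 2 suggests that every change in the number of negative-energy directions opens a window. We now count these directions.

**Lemma 3.** *Fix $\Omega$. As $l\to\infty$ through odd values, the numbers of negative and of nonpositive eigenvalues of $H$ on $V_l^+\times V_l^+$ both equal $d_l\,[\mathcal V(\Omega)+o(1)]$, where*

$$
\mathcal V(\Omega)=1-\Big\langle\Big(1+\frac{\sigma^2(k_1^2+k_2^2)}{(1-\epsilon)q+3\epsilon a_1k_1^2}\Big)^{-1/2}\Big\rangle_{\mathbb S}. \tag{15}
$$

*Proof.* By Eq. (10) it suffices to count eigenvalues of the uniformly bounded matrices $S/l^2$. We compute their normalized moments $d_l^{-1}\operatorname{tr}(S/l^2)^n$, noting that $d_l\sim l^2/4$.

Approximate $W^{-1}$ uniformly by polynomials in $W$, and $w$ uniformly by polynomials in the $k_i^2$. By Eq. (5), $A/l^2=q\,(1+\Delta_{\mathbb S}/l^2)+O(1/l)$ in norm. The moments thus reduce to traces of products of $\Delta_{\mathbb S}/l^2$, $L/l$, polynomials in the $k_i^2$, and projections onto $j\le l$.

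Dropping the intermediate projections affects only the $O(l)$ harmonics with $j$ within a bounded distance of $l$. Reordering the remaining factors costs $O(1/l)$ in norm. We are left with sums

$$
\frac1{d_l}\sum_{j,m\ {\rm odd}}\Big(\frac{j(j+1)}{l^2}\Big)^{n_1}\Big(\frac ml\Big)^{n_2}\int_{\mathbb S^2}f\,|Y_{jm}|^2,\qquad |m|\le j\le l, \tag{16}
$$

with $f$ a polynomial.

Multiplication by $k_3$ couples $Y_{j-1,m}$ and $Y_{jm}$ with coefficient $[(j^2-m^2)/(4j^2-1)]^{1/2}$. Therefore, when $j\to\infty$ and $m/j\to\mu$,

$$
\int k_3^{2p}|Y_{jm}|^2\to\binom{2p}p\Big(\frac{1-\mu^2}4\Big)^p.
$$

The right side is the mean of $k_3^{2p}$ over a great circle whose unit normal has third component $\mu$. Since $|Y_{jm}|^2$ is axially symmetric, Eq. (16) is asymptotically a Riemann sum for a uniform average over $k\in\mathbb S^2$ and tangent vectors $|\chi|\le1$. In this average, $j/l$ is replaced by $|\chi|$ and $m/l$ by $(k\times\chi)_3$.

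The eigenvalue distribution of $S/l^2$ thus converges to the distribution of

$$
q\,(1-|\chi|^2)-\frac{\sigma^2\sin^2\vartheta}{w}\,\chi_\theta^2,
$$

which has no atom at zero. At fixed $k$ this function is positive on an ellipse, which occupies the fraction $(1+\sigma^2\sin^2\vartheta/qw)^{-1/2}$ of the unit disc. This gives Eq. (15). ∎

*Proof of part (a).* The function $\mathcal V$ is analytic on $[0,1)$, vanishes at $0$, and is positive elsewhere. It is therefore not constant on any interval. Likewise $\eta$ is analytic and nonconstant, so the frequencies excluded in Lemma 2 are isolated. Choose $[\Omega_1,\Omega_2]\subset I$ that avoids them and satisfies $\mathcal V(\Omega_1)\ne\mathcal V(\Omega_2)$.

Suppose that, for some odd $l$, the condition $h_j^c<0<h_j^s$ holds for no $j$ and no frequency in this interval. By Lemma 2, the sets $\{\Omega:h_j^c<0\}$ and $\{\Omega:h_j^s\le0\}$ then coincide. Each is both open and closed in the interval, so the number $n_l$ of negative $h_j^c$ is constant on it.

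At both endpoints, $2n_l$ lies between the two counts in Lemma 3. Since $\mathcal V(\Omega_1)\ne\mathcal V(\Omega_2)$, this is impossible for large $l$. Hence $h_j^c<0<h_j^s$ holds for some $j$ on an open subinterval, and Lemma 1 applies. Finally, $\{\Gamma>0\}$ is the union of the open sets $\{\Gamma_l>0\}$. ∎

## VI. Rotation Close to the Trap Frequency

At fixed $l$, Eq. (8) shows that the block converges as $\Omega\to1$ to one with $\sigma=0$, $W=1-\epsilon$ and $A\ge0$. The limiting block has purely imaginary spectrum, so $\Gamma_l\to0$. To find the instability we let $l$ grow with the length of the condensate, taking

$$
\Omega\to1,\qquad l\eta\to\kappa>0. \tag{17}
$$

### A. The limiting problem

On the unit disc $D$, with coordinates $v=(v_2,v_3)$, define $B_i=-\partial_i(1-|v|^2)\partial_i$. These operators preserve the space $Z_d$ of Zernike polynomials of degree $d$. On $Z_d$, the sum $B_2+B_3$ has eigenvalues $d(d+2)-m^2\ge2d$. Thus $B_2+bB_3$ has compact resolvent.

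Let $W_\kappa$ be the restriction to $D$ of the planar Fourier multiplier

$$
w_\kappa(s)=1-\epsilon+\frac{3\epsilon\kappa^2}{\kappa^2+s_2^2+bs_3^2},
$$

and put

$$
A_\kappa=\frac{2}{1-\epsilon}\big[B_2+bB_3+\kappa^2(1-|v|^2)\big],\qquad S_\kappa=A_\kappa-4\kappa^2v_2W_\kappa^{-1}v_2 .
$$

Among functions even in $v_3$, let $e^c(\kappa)$ and $e^s(\kappa)$ be the lowest eigenvalues of $S_\kappa$ on functions even and odd in $v_2$, respectively.

**Lemma 4.** *In the limit (17), the lowest eigenvalues of $S$ on the parts of $V_l^+$ even and odd in $u_2$ tend to $e^c(\kappa)$ and $e^s(\kappa)$.*

*Proof.* For $f\in Z_d$ with $d\le l$, define

$$
(I_lf)(u)=(-i)^dP_{l-d}(u_1)\,(1-u_1^2)^{d/2}f\Big(\frac{(u_2,u_3)}{\sqrt{1-u_1^2}}\Big).
$$

Here $P_{l-d}$ is the orthonormal Gegenbauer polynomial for the weight $(1-u_1^2)^{d+1}$. This is the standard product basis on the ball [17], and $I_l$ is unitary from $\bigoplus_{d\le l}Z_d$ onto the complexified $V_l$. It preserves the transverse parities and carries $B_2,B_3$ exactly to $A_2,A_3$. We use it to regard the blocks as operators in $L^2(D)$.

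Parametrize the hemisphere $k_1>0$ by $s=l(k_2,k_3)$, and set

$$
(T_lf)(s)=\Big[\frac{2}{(2l+3)l^2k_1}\Big]^{1/2}(I_lf)(k)
$$

for $|s|<l$, with zero elsewhere. By Eq. (4), $T_l$ is an isometry into $L^2(\mathbb R^2)$. For fixed $f\in Z_d$, the Mehler-Heine formula [18] gives, locally uniformly,

$$
T_lf(s)\to(-i)^d\,\frac{J_{d+1}(|s|)}{|s|}\,f(s/|s|)=Tf(s).
$$

The limit $Tf$ is the unitary Fourier transform of $f$ extended by zero [16]. The norms agree, so the convergence holds in $L^2$.

In the coordinates $s$, the coefficients of $L/l$ and $\Delta_{\mathbb S}/l^2$ converge locally smoothly to those of $\partial_{s_2}$ and $\Delta_s$. Both operators are uniformly bounded on $V_l$. They and their squares therefore converge weakly, which implies the strong limits

$$
L/l\to-iv_2,\qquad \Delta_{\mathbb S}/l^2\to-|v|^2 .
$$

Equation (5) then gives $A_1/l^2\to1-|v|^2$ strongly.

To treat $W$, let $F$ be any weak limit of $T_lf_l$ with $\|f_l\|\le1$. Since $\|\Delta_{\mathbb S}/l^2\|\le1+1/l$ on $V_l$, we have $\|\Delta_s^nF\|\le1$ for all $n$. The inverse Fourier transform of $F$ is thus supported in the disc, so $F$ lies in the range of $T$. It follows that $T_l^\dagger\to T^\dagger$ strongly, both on that range and on its orthogonal complement.

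The function $w$ converges boundedly and pointwise to $w_\kappa$. Hence $W=T_l^\dagger wT_l\to W_\kappa$ strongly. The inverses also converge strongly, because $W\ge1-\epsilon$.

By Eq. (8), $S$ therefore equals $a_2B_2+a_3B_3$ plus a uniformly bounded operator that converges strongly to the bounded part of $S_\kappa$. Polynomial trial functions give the upper bound on the limit of each lowest eigenvalue. Normalized minimizers have bounded $(B_2+B_3)$-energy, so a subsequence converges in $L^2(D)$. Lower semicontinuity gives the matching lower bound. ∎

### B. Instability of the limiting problem

**Lemma 5.** *There is $\kappa_*>0$ with $e^c(\kappa_*)<0<e^s(\kappa_*)$.*

*Proof.* Both eigenvalues are continuous for $\kappa>0$. Since $B_2+bB_3\ge2\min(1,b)$ on odd functions, $e^s>0$ for small $\kappa$.

For large $\kappa$, use the trial function $\operatorname{Re}(v_2+iv_3)^d$ with odd $d\ge3$. It gives

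$$
e^s\le\frac2{1-\epsilon}\Big[2d\max(1,b)+\frac{\kappa^2}{d+2}\Big]-\frac{2\kappa^2(d+1)}{(1+2\epsilon)(d+2)}.
$$

This is negative if we choose first $d$ and then $\kappa$ large. Let $\kappa_0$ be the first zero of $e^s$. By continuity, it suffices to show that $e^c(\kappa_0)<0$.

At $\kappa=\kappa_0$, let $\varphi$ be a real null vector of $S_\kappa$ that is odd in $v_2$. Put $\nu=-2\kappa W_\kappa^{-1}v_2\varphi$, which is even. Then

$$
H_\kappa[\varphi,\nu]\equiv\langle\varphi,A_\kappa\varphi\rangle+\langle\nu,W_\kappa\nu\rangle+4\kappa\langle\varphi,v_2\nu\rangle=0 .
$$

Multiply both functions by $\operatorname{sgn}v_2$ to obtain $(\varphi^\sharp,\nu^\sharp)$, which has the opposite parities. As $\varphi$ vanishes on $v_2=0$, the function $\varphi^\sharp$ remains in the form domain. The first and third terms of $H_\kappa$ are unchanged.

After a Fourier transform in $v_3$, denoted by a tilde, the nonlocal part of $W_\kappa$ has kernel $3\epsilon\kappa^2e^{-M|v_2-v_2'|}/(2M)$, where $M^2=\kappa^2+bs_3^2$. Therefore

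$$
H_\kappa[\varphi^\sharp,\nu^\sharp]=-6\epsilon\kappa^2\int\frac{ds_3}{M}\Big|\int_0^\infty e^{-Mv_2}\tilde\nu(v_2,s_3)\,dv_2\Big|^2\le0 .
$$

This shows that $e^c(\kappa_0)\le0$.

If equality held, $(\varphi^\sharp,\nu^\sharp)$ would be a minimizer. Both pairs would then satisfy, in $D$,

$$
A_\kappa\varphi+2\kappa v_2\nu=0,\qquad (\kappa^2-\partial_2^2-b\partial_3^2)\psi=\nu,\qquad (1-\epsilon)\nu=-3\epsilon\kappa^2\psi-2\kappa v_2\varphi,
$$

where $\psi$ is the screened potential generated by $\nu$. Eliminating $\nu$ gives a linear elliptic system with analytic coefficients, whose solutions are analytic in the interior [19]. But $\varphi$ and $\varphi^\sharp$ agree on a half-disc, so they would agree everywhere. Then $\varphi$ would be both even and odd, a contradiction. ∎

*Proof of part (b).* Let $l$ be an odd integer nearest to $\kappa_*/\eta$. By Lemmas 4 and 5, for all $\Omega$ close to $1$ the lowest even eigenvalue of $S$ is below $-c$, and the lowest odd one is above $c$.

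The operator $\sigma W^{-1}L$ is uniformly bounded. Equation (10) therefore gives $h_1^c\le-\Gamma_*$ and $h_1^s\ge\Gamma_*$ for some constant $\Gamma_*>0$. Lemma 1 yields $\lambda\ge\Gamma_*$, and Eq. (8) gives the stated degree. The assertion for fixed $l$ was proved at the start of this section. ∎

## VII. Slow Rotation

We now return to the full blocks $V_l\times V_l$, for all $l$. The block $l=0$ has only zero eigenvalues. For $l\ge1$, Eqs. (6) and (10) show that $H$ is positive definite, and the block stable, unless

$$
\sigma^2l\ge2(1-\epsilon)\min_ia_i . \tag{18}
$$

Since $\sigma\le\Omega$, only degrees $l\ge c/\Omega_0^2$ can be unstable for $\Omega\le\Omega_0$. For these degrees we separate positive and negative frequencies with an exponentially small error.

### A. An approximate Riccati solution

We work in a real orthonormal basis of $V_l$. For a positive matrix $P$, write $\|X\|_P=\|P^{-1/2}XP^{-1/2}\|$. Let $A_0,W_0$ be the matrices at $\Omega=0$. Define

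$$
\mathcal F(P,Q)=\frac2\pi\int_0^\infty(t^2P^{-1}+Q)^{-1}dt,\qquad G_0=\mathcal F(A_0,W_0).
$$

For positive matrices, $\mathcal F=P^{1/2}(P^{1/2}QP^{1/2})^{-1/2}P^{1/2}$, so that $\mathcal FQ\mathcal F=P$. Equation (6) gives

$$
G_0\le A_0/\mu_l,\qquad \mu_l^2=2l(1-\epsilon)\min_ia_i(0). \tag{19}
$$

Now let $P,Q$ be complex, with $\|P-A_0\|_{A_0}\le\frac14$ and $\|Q-W_0\|_{W_0}\le\frac14$. Inversion turns a relative error $\delta$ into at most $\delta/(1-\delta)$. Sums with positive weights preserve a relative error, by the Cauchy-Schwarz inequality. Hence $\mathcal F$ is holomorphic on this domain and

$$
\|\mathcal F(P,Q)-G_0\|_{G_0}\le\tfrac12 . \tag{20}
$$

The identity $\mathcal FQ\mathcal F=P$ persists by analytic continuation. If $P$ and $P'$ are both within $\frac18$ of $A_0$, Cauchy's estimate gives

$$
\|\mathcal F(P,Q)-\mathcal F(P',Q)\|_{G_0}\le4\|P-P'\|_{A_0}. \tag{21}
$$

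Write $X_\theta=e^{\theta L}Xe^{-\theta L}$, so that $\partial_\theta X_\theta=[L,X]_\theta$. This conjugation rotates the coefficient matrix $\operatorname{diag}(a_i)$ in $A$, and the argument of $w$ in $W$. By Proposition 1 there is therefore $\theta_0>0$, independent of $l$, such that

$$
\|A_\theta-A_0\|_{A_0}\le\tfrac1{16},\qquad \|W_\theta-W_0\|_{W_0}\le\tfrac14
$$

for complex $|\theta|\le\theta_0$ and complex $|\Omega|\le2\Omega_0$, provided $\Omega_0$ is small.

Let $\bar\sigma\le C\Omega_0$ be the maximum of $|\sigma|$ on this disc, and put $\rho=24\bar\sigma/\mu_l$. Starting from $G^{(0)}=0$, iterate

$$
G^{(n+1)}=\mathcal F\big(A+i\sigma[L,G^{(n)}],\,W\big).
$$

We claim that, for $|\theta|\le\theta_0-(n-1)\rho$,

$$
\|G^{(n)}_\theta-G_0\|_{G_0}\le\tfrac12,\qquad \|G^{(n)}_\theta-G^{(n-1)}_\theta\|_{G_0}\le\tfrac32\,6^{1-n}.
$$

For $n=1$ this follows from Eq. (20). For the induction step, shrink the $\theta$-disc by $\rho$. Cauchy's estimate and Eq. (19) give

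$$
\|\sigma\partial_\theta G^{(n)}_\theta\|_{A_0}\le\frac{3\bar\sigma}{2\rho\mu_l}=\frac1{16}.
$$

The map $\mathcal F$ commutes with conjugation, so Eq. (20) applies again. By Eq. (21), the difference of successive iterates is multiplied by at most $4\bar\sigma/(\rho\mu_l)=1/6$. This proves the claim.

Take $G=G^{(n)}$ with $n=\lfloor\theta_0/\rho\rfloor$. This matrix is complex symmetric and holomorphic in $\Omega$. Its residual

$$
\mathcal R\equiv A+i\sigma[L,G]-GWG=i\sigma[L,G^{(n)}-G^{(n-1)}]
$$

satisfies

$$
\|\mathcal R\|_{G_0}\le\frac{\mu_l}{16}\,6^{1-n}\le\delta_l\equiv Ce^{-c\sqrt l/\Omega_0}. \tag{22}
$$

### B. Growth rates and resonant frequencies

For real $\Omega$, put $X=\operatorname{Re}G\ge G_0/2$ and introduce

$$
\zeta_+=(2X)^{-1/2}(\nu-iG\varphi),\qquad \zeta_-=(2X)^{-1/2}(\nu+i\bar G\varphi).
$$

Then $\varphi=i(2X)^{-1/2}(\zeta_+-\zeta_-)$. The quantity

$$
|\zeta_+|^2-|\zeta_-|^2=i(\varphi^\dagger\nu-\nu^\dagger\varphi) \tag{23}
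$$

is conserved by Eq. (1). Direct substitution gives

$$
\partial_t(\nu-iG\varphi)=(\sigma L+iGW)(\nu-iG\varphi)+\mathcal R\varphi .
$$

In the new variables the generator is consequently

$$
\begin{pmatrix}i\mathcal N&E\\ \bar E&-i\bar{\mathcal N}\end{pmatrix},\qquad E=-i(2X)^{-1/2}\mathcal R(2X)^{-1/2},\qquad \|E\|\le\delta_l .
$$

Conservation of (23) forces $\mathcal N$ to be Hermitian. Hence $\Gamma_l\le\delta_l$. Together with Eq. (18), this proves the first bound in part (c).

Let $\omega_j$ be the ordered eigenvalues of $\mathcal N$. An eigenvector with $\operatorname{Re}\lambda\ne0$ must have $|\zeta_+|=|\zeta_-|$, again by conservation of (23). Its two component equations place $\lambda$ within $\delta_l$ of some $i\omega_j$ and of some $-i\omega_k$. Instability therefore requires

$$
|\omega_j+\omega_k|\le2\delta_l\quad\text{for some }j,k. \tag{24}
$$

It remains to show that each such resonance is crossed at a nonzero speed. Write $z=\mathcal U\zeta$. Then $\mathcal N$ is the upper diagonal block of $\mathcal U^\dagger H\mathcal U$, and the off-diagonal blocks of that matrix have norm $\|E\|$.

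Let primes denote derivatives in $\Omega$, and put $\mathcal B=\mathcal U^{-1}\mathcal U'$. Since the right side of Eq. (23) does not depend on $\Omega$, the block $\mathcal B_{++}$ is anti-Hermitian. Cauchy's estimate for $G'$, together with $c\le G_0\le Cl$, gives $\|\mathcal B\|\le Cl^p/\Omega_0$ on $[0,\Omega_0]$ for some fixed $p$. Thus

$$
(\mathcal N/\sigma)'=\big[\mathcal U^\dagger(H/\sigma)'\mathcal U\big]_{++}+[\mathcal N/\sigma,\mathcal B_{++}]+O\Big(\frac{l^p\delta_l}{\sigma\Omega_0}\Big). \tag{25}
$$

The commutator does not contribute to the derivatives of the eigenvalues.

Let $H_0=\operatorname{diag}(A,W)$. By Eq. (10), $(H/\sigma)'=(H_0/\sigma)'$. We also have $H_0'\le CH_0$ and $\sigma'/\sigma=1/\Omega+O(1)$. For small $\Omega_0$ it follows that

$$
(H/\sigma)'\le-\frac{H_0}{2\sigma\Omega}.
$$

Since $H_0\ge c$, Eq. (23) implies $[\mathcal U^\dagger H_0\mathcal U]_{++}\ge c$. The error in Eq. (25) is negligible by Eq. (22), uniformly in $l$. Hence $(\omega_j/\sigma)'\le-1$ almost everywhere on $(0,\Omega_0)$.

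By Eqs. (18) and (24), instability requires $|\omega_j+\omega_k|/\sigma\le C\sqrt l\,\delta_l$. For each pair $(j,k)$, this confines $\Omega$ to an interval of length at most $C\sqrt l\,\delta_l$. There are $O(l^4)$ pairs. The unstable subset of $(0,\Omega_0)$ therefore has measure at most

$$
C\sum_{l\ge c/\Omega_0^2}l^{9/2}e^{-c\sqrt l/\Omega_0}\le C'e^{-c'/\Omega_0^2}.
$$

This completes the proof of the theorem. ∎

## VIII. Conclusion

We have determined the qualitative structure of the stability diagram of Branch I for all $0<\epsilon_{\rm dd}<1$ and all trap aspect ratios. The stable frequencies form a closed, nowhere dense set. This set has positive measure, fills all but an exponentially small fraction of the slow frequencies, and is absent from a whole interval below $\omega_\perp$.

TF theory thus has no strictly positive threshold frequency for instability. Any threshold extracted from it depends on a chosen growth-rate cutoff or maximal degree. Part (c) shows why slow stirring is nonetheless effectively stable. Part (b) proves the conjecture of Ref. [1] and explains why a fixed truncation cannot confirm it: the degrees that retain a finite growth rate diverge with the elongation of the condensate.

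These results concern the linearized TF equations with in-plane polarization. We have not evaluated $\Omega_*$ or $\Gamma_*$ numerically, and we make no claim about the subsequent formation of vortices. At finite atom number, quantum pressure modifies modes of sufficiently high degree. Its effect on the windows remains to be analysed, as do tilted fields and the regime $\epsilon_{\rm dd}>1$ used in experiments [2,3].
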